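\documentclass[11pt, a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\suc}{\operatorname{suc}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\aA}{\mathbf{A}}
\newcommand{\rB}{\mathbb{B}}
\newcommand{\rC}{\mathbb{C}}
\newcommand{\rD}{\mathbb{D}}
\newcommand{\rF}{\mathbb{F}}
\newcommand{\rG}{\mathbb{G}}
\newcommand{\rH}{\mathbb{H}}
\newcommand{\rK}{\mathbb{K}}
\newcommand{\rS}{\mathbb{S}}
\newcommand{\rY}{\mathbb{Y}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
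\newtheorem{definition}[thm]{Definition}

\title{Loop conditions modulo finite colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The loop lemma states that a finite smooth digraph of algebraic length~1 either has a loop or pp-constructs the triangle. Its algebraic counterpart is the theorem that every non-trivial finite algebra has a Siggers term. Both statements fail in the infinite, and the known substitutes rest on smallness assumptions such as idempotency or oligomorphicity.

We prove a loop lemma for arbitrary digraphs, in which loops are replaced by monochromatic edges: every digraph of finite chromatic number which contains a finite smooth digraph of algebraic length~1 pp-constructs the triangle. In particular, the Hell--Ne\v{s}et\v{r}il theorem holds, in its structural form, for all graphs of finite chromatic number.

It follows that an arbitrary algebra satisfies non-trivial identities of height~1 on every finite set if and only if it satisfies the 4-ary Siggers identity modulo every finite colouring of its finite powers. The identities in the hypothesis may vary with the finite set. We determine all loop conditions of width~2 which can replace the Siggers identity here, and we extend Siggers' theorem, with exact equality, to all structures with closed relations on a compact Hausdorff space.
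\end{abstract}

\maketitle

\section{Introduction}

\subsection{Non-trivial identities}
An identity has \emph{height~1}, or is \emph{h1}, if exactly one function symbol occurs on each of its sides. A set of identities is \emph{non-trivial} if it cannot be satisfied by projections on a two-element set. A basic problem of universal algebra is to describe the algebras whose term operations satisfy some non-trivial set of h1 identities. For finite algebras a single identity does this \cite{Siggers,KMM}, namely the 4-ary \emph{Siggers identity}
\begin{equation}\label{eq:siggers}
  s(a,r,e,a)\approx s(r,a,r,e)\;.
\end{equation}
Idempotent algebras of arbitrary size need not satisfy \eqref{eq:siggers} \cite{Kazda}, but Ol\v{s}\'ak found two identities which serve the same purpose for them \cite{Olsak}. Without idempotency, there is no weakest non-trivial set of h1 identities at all \cite{BMOOPW}.

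The theory of Constraint Satisfaction Problems (CSPs) leads to a still weaker hypothesis. Call an algebra $\aA$ \emph{locally non-trivial} if for every finite $F\subseteq A$ there is a finite non-trivial set of h1 identities which term operations of $\aA$ satisfy on $F$. The identities may depend on $F$. An $\omega$-categorical structure fails to \emph{pp-construct} the triangle $\rK_3$ precisely when its polymorphism algebra is locally non-trivial \cite{wonderland}. Such an algebra need not satisfy any non-trivial h1 identities globally \cite{BMOOPW,GJKMP}.

\subsection{Loop lemmata}
An identity such as \eqref{eq:siggers} holds in an algebra when certain invariant digraphs have a loop, and it is therefore called a \emph{loop condition}. The loops are supplied by \emph{loop lemmata}. By the theorem of Hell and Ne\v{s}et\v{r}il \cite{HN}, in the form given by Bulatov \cite{Bulatov}, a finite non-bipartite graph without loops pp-constructs $\rK_3$. Barto, Kozik and Niven \cite{BKN} proved the same for finite smooth digraphs of algebraic length~1. The infinite clique shows that these statements do not hold for infinite graphs.

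\subsection{Pseudo-loops}
Given an oligomorphic group, one can ask instead for a \emph{pseudo-loop}, that is, an edge within an orbit. Barto and Pinsker \cite{BP} proved a pseudo-loop lemma for graphs containing a triangle. Gillibert, Jonu\v{s}as and Pinsker \cite{GJP} developed loop and pseudo-loop conditions of arbitrary width. They derived a fixed pseudo-loop condition from non-trivial h1 identities in oligomorphic cores by composing terms, and asked whether such a derivation can start from local non-triviality. They also asked how the conditions given by odd cycles, and the conditions of higher width with few variables, compare with the others. The case of odd cycles was settled in \cite{BBKMP}. For smooth digraphs of algebraic length~1, a pseudo-loop lemma was obtained in \cite{BKNP} under a conservativity assumption.

In all of these results the orbits are invariant under the operations, and the proofs depend on this.

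\subsection{Digraphs of finite chromatic number}
A digraph which is finite and has no loop, or which has finitely many orbits and no pseudo-loop, has finite chromatic number. One may thus ask whether this property alone is enough, with no relation between the colouring and the operations. Bodirsky and Guzm\'an-Pro \cite{BGP} asked whether the CSP of every non-bipartite graph of finite chromatic number is NP-hard, and Guzm\'an-Pro \cite{GP} confirmed this for problems in the logic GMSNP.

Very recently, colouring 3-colourable graphs with a constant number of colours was shown to be NP-hard, in \cite{OAI} and, via \cite{GS}, in \cite{FMW}. This gives NP-hardness for graphs of finite chromatic number which contain a triangle. Such reductions do not give a pp-construction, however, and for infinite structures NP-hardness does not imply one \cite{GJKMP}.

\subsection{Summary of the results and the method}
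Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
\emph{Every digraph of finite chromatic number which contains a finite smooth digraph of algebraic length~1 pp-constructs $\rK_3$.}
\end{quote}
Nothing is assumed about the cardinality or the symmetries of the digraph. Thus a graph of finite chromatic number is either bipartite or pp-constructs $\rK_3$, which answers the question of \cite{BGP} in a strong form.

The algebraic version is Theorem~\ref{thm:algebra}: \emph{an arbitrary algebra is locally non-trivial if and only if it satisfies \eqref{eq:siggers} modulo every finite colouring of its finite powers}. In this sense there is, after all, a weakest non-trivial condition for all algebras. The same holds for Ol\v{s}\'ak's identities and for the conditions $L^m_k$ of \cite{GJP}, commutativity excepted. Pseudo-loops arise on colouring by orbits, and true loops arise on compact spaces (Corollaries~\ref{cor:pseudo} and~\ref{cor:compact}). The hypothesis on the finite digraph cannot be weakened (Proposition~\ref{prop:sharp}).

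As in \cite{GJP}, we compose terms. Local non-triviality yields an infinite sequence of non-trivial conditions, each valid on the images of the preceding operations. These conditions are unrelated to each other, and they may come ever closer to being trivial, so that parallel repetition theorems do not help. In Section~\ref{sec:lists} we show that a long product of them nevertheless admits no consistent choice of short lists of coordinates. In Section~\ref{sec:circles} we extract such lists from colourings of powers of the circle, and in Section~\ref{sec:digraphs} we pass from digraphs to the circle.

Several ideas are borrowed. The shortening of lists in Proposition~\ref{prop:lists} adapts an induction of Barto and Kozik \cite{BK}, see also \cite{GRS}. Anchors were used for parallel repetition in \cite{BVY}, and Lemma~\ref{lem:cube} is modelled on Shelah's cube lemma \cite{Shelah}. The idea of turning colourings into Lipschitz functions of circle-valued coordinates, and decoding these by Austin's junta theorem \cite{Austin}, comes from \cite{OAI}; we use no result of that preprint. Colouring by iterated sets of colours, as in Lemma~\ref{lem:tocircle}, is the classical arc digraph argument, cf.~\cite{KOWZ}.

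\section{Preliminaries}

Relational structures are denoted by blackboard bold letters, algebras by bold letters, and their non-empty domains by the corresponding plain letters. We write $[n]$ for $\{1,\ldots,n\}$.

\subsection{Digraphs}
A \emph{digraph} is a structure with one binary relation, written $\to$, and a \emph{graph} is a symmetric digraph. The loopless clique on $c$ vertices is $\rK_c$. A digraph has \emph{finite chromatic number} if it has a homomorphism to some $\rK_c$. It is \emph{smooth} if every vertex has an incoming and an outgoing edge.

A \emph{walk} follows edges forwards, whereas an \emph{oriented walk} may use them in both directions. The \emph{algebraic length} of an oriented walk is the number of its forward steps minus the number of its backward steps. A digraph has \emph{algebraic length~1} if some closed oriented walk has. Homomorphic images of smooth digraphs of algebraic length~1 are again of this kind.

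The \emph{exponential digraph} $\rD^{\rY}$ has all maps $Y\to D$ as vertices, and $\varphi\to\psi$ if $\varphi(y)\to\psi(y')$ for all edges $y\to y'$ of $\rY$. For a set $X$, the symbol $\rD^X$ denotes the usual direct power.

\subsection{Minors and selections}
We index the arguments of an operation by a finite non-empty set. For $f\colon F^X\to G$ and $\pi\colon X\to X'$, the \emph{minor} $f^\pi\colon F^{X'}\to G$ is given by $f^\pi(y)=f(y\circ\pi)$. By $\Pol(\rF,\rG)$ we denote the set of all homomorphisms $\rF^n\to\rG$, where $n\geq 1$.

A \emph{selection} on a set $Q$ of operations assigns to each $f\in Q$ one of its coordinates $b(f)$, in such a way that $b(f^\pi)=\pi(b(f))$ whenever $f,f^\pi\in Q$. On $\Pol(\rF,\rG)$, this is a minion homomorphism to the projections in the sense of \cite{BBKO}. By compactness, $Q$ has a selection as soon as all its finite subsets have one. A set which is closed under minors thus has a selection if and only if every finite set of h1 identities satisfied in it is trivial.

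\subsection{Pp-constructions}
A \emph{pp-power} of $\rS$ is a structure on a finite power of $S$ whose relations are definable in $\rS$ by existentially quantified conjunctions of atomic formulas. We say that $\rS$ \emph{pp-constructs} every structure which is homomorphically equivalent to one of its pp-powers. If $\rS$ has a finite signature and pp-constructs $\rK_3$, then its CSP is NP-hard \cite{wonderland}. The next lemma is standard, cf.~\cite{BBKO,BMOOPW}.

\begin{lem}\label{lem:pp}
Let $\rF$ be a finite subdigraph of a digraph $\rG$. If $\Pol(\rF,\rG)$ has a selection, then $\rG$ pp-constructs $\rK_3$.
\end{lem}
\begin{proof}
Define a digraph on $G^{F^3}$ by taking, for every homomorphism $h\colon\rF^6\to\rG$, an edge from $h(x,y,x,z,y,z)$ to $h(y,x,z,x,z,y)$, both viewed as functions of $(x,y,z)$. As $F$ is finite, this is a pp-power of $\rG$. The three projections give a homomorphism from $\rK_3$ into it. Its non-isolated vertices are ternary members of $\Pol(\rF,\rG)$, and the selection is a proper 3-colouring of these.
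\end{proof}

\subsection{Lipschitz functions}
Let $\T=\mathbb R/\mathbb Z$. For finite $X$, the spaces $[0,1]^X$ and $\T^X$ carry the supremum metric and the uniform probability measure. For $x\in\T^X$ and $\theta\in\T$, the point $x+\theta$ is obtained by adding $\theta$ to all coordinates. A function $g$ with values in $\mathbb R^n$ is called \emph{$K$-Lipschitz} if its components are, and $\|g\|_2$ is the $L^2$-norm of its Euclidean length. We write $E_Jg$ for the function obtained by averaging over the coordinates outside $J\subseteq X$.

\begin{thm}[Austin {\cite[Theorem 1.1]{Austin}}]\label{thm:austin}
For all $K,\xi>0$ and $n\geq1$ there is $d\geq 1$ such that for every finite set $X$ and every $K$-Lipschitz $g\colon[0,1]^X\to[0,1]^n$ there is $J\subseteq X$ with $|J|\leq d$ and $\|g-E_Jg\|_2\leq\xi$.
\end{thm}

Austin states this for $n=1$ and the $L^1$-norm. Our version follows by taking the union of the sets $J$ for the components, since the functions are bounded and enlarging $J$ does not increase the $L^2$-error. It applies to $\T^X$ as well, via the quotient map.

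The \emph{influence} $I_a(g)$ of a coordinate $a$ is the $L^2$-distance of $g$ from the functions which do not depend on $a$. Thus $|I_a(g)-I_a(g')|\leq\|g-g'\|_2$ and $I_a(E_Jg)\leq I_a(g)$. The Efron--Stein inequality states that $\Var g\leq\sum_a I_a(g)^2$, where $\Var g=\|g-E_\emptyset g\|_2^2$.

\begin{thm}[Lebesgue, see {\cite[Theorem IV 2]{HW}}]\label{thm:lebesgue}
If an $N$-dimensional cube is covered by finitely many closed sets, and no point lies in more than $N$ of them, then one of the sets meets two opposite facets.
\end{thm}

\section{Products of non-trivial conditions}\label{sec:lists}

It is convenient to record h1 identities as follows. An arrow $q\xrightarrow{\pi}q'$ stands for the identity $q'\approx q^\pi$.

\begin{definition}
A \emph{system} consists of finitely many \emph{symbols} $q$, each with a finite non-empty set $X_q$ of \emph{labels}, and of a set of \emph{arrows} $q\xrightarrow{\pi}q'$, where $\pi\colon X_q\to X_{q'}$. We require the set of arrows to contain the identity arrows and to be closed under composition. An \emph{anchor} is a symbol $*$ which has a single label and receives an arrow from every symbol.

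The system is \emph{trivial} if there are labels $b(q)\in X_q$ with $\pi(b(q))=b(q')$ for all arrows $q\xrightarrow{\pi}q'$. An \emph{$(r,k)$-assignment} consists of \emph{lists} $A(q),B(q)\subseteq X_q$ with $|A(q)|\leq r$ and $|B(q)|\leq k$ such that $\pi(A(q))\cap B(q')\neq\emptyset$ for all arrows $q\xrightarrow{\pi}q'$.
\end{definition}

In a product of systems, the symbols, labels and arrows are tuples of symbols, labels and arrows of the factors. The next result is what allows us to start from local identities. It requires no relation between the factors.

\begin{prop}\label{prop:lists}
Let $\Gamma_1,\Gamma_2,\ldots$ be non-trivial systems with anchors, and let $r,k\geq1$. Then there is $m$ such that $\Gamma_1\times\cdots\times\Gamma_m$ has no $(r,k)$-assignment.
\end{prop}
\begin{proof}
We fix $k$ and use induction on $r$, for all sequences of systems at once. Suppose that all the products have an $(r,k)$-assignment.

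A \emph{word} is a finite sequence $w=q_1\cdots q_n$, where $q_j$ is a symbol of $\Gamma_j$. Its label set is $X_w=\prod_j X_{q_j}$. An arrow from $w$ to a word $w'$ of length $n'\leq n$ is given by arrows $q_j\to q'_j$ for $j\leq n'$, and it forgets the remaining coordinates. Padding with anchors turns an assignment for the $m$-th product into one for all words of length at most $m$. Each word has only finitely many possible lists, so by compactness there is an $(r,k)$-assignment $(A,B)$ for all words simultaneously. Its lists are non-empty because of the identity arrows.

Below, $z,z',y,\ldots$ denote possibly empty continuations of a word. If $s$ is a prefix of $w$ and $L\subseteq X_w$, then $L|_s$ is the projection of $L$ to $X_s$.

\medskip
\emph{The case $r=1$.} Replace $B(w')$ by the union of the sets $\pi(A(w))$ over all arrows $w\xrightarrow{\pi}w'$. This is a non-empty subset of the old list, and now
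\begin{equation}\label{eq:contain}
  \pi(B(w))\subseteq B(w')\quad\text{for all arrows }w\xrightarrow{\pi}w'\;.
\end{equation}
In particular, $B(sz)|_s$ can only shrink when $z$ is extended. Call $z$ \emph{stable for $s$} if $B(szz')|_s=B(sz)|_s$ for all $z'$. Every $z$ has a stable extension, and extensions of stable continuations are stable. Hence any finitely many words of the same length have a common stable continuation.

Among all pairs $(s,z)$ with $z$ stable for $s$, choose one for which the size $\ell\leq k$ of $B(sz)|_s$ is maximal. Let $j$ be the position following $sz$. Let $z'$ be stable for all the words $szq$, where $q$ is a symbol of $\Gamma_j$, and set
\[
  C(q):=B(szqz')|_{szq}\;.
\]
By maximality $|C(q)|\leq\ell$, and by the stability of $z$ we have $C(q)|_s=B(sz)|_s$. So the projection from $C(q)$ to $B(sz)|_s$ is a bijection. Fix $\alpha\in B(sz)|_s$, and let $b(q)$ be the last coordinate of the unique element of $C(q)$ which extends $\alpha$. By \eqref{eq:contain}, an arrow $q\xrightarrow{\pi}q'$, applied to the last coordinate, maps $C(q)$ into $C(q')$. Therefore $\pi(b(q))=b(q')$, and $\Gamma_j$ is trivial, a contradiction.

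\medskip
\emph{The case $r\geq2$.} By the first case there is $m_1$ such that $\Gamma_1\times\cdots\times\Gamma_{m_1}$ has no $(1,k)$-assignment. For every word $s$ of length $m_1$ and every $\alpha\in X_s$, consider the following two properties of a continuation $z$:
\[
  \alpha\in A(sz)|_s\;,\qquad\qquad \alpha\notin B(sz)|_s\;.
\]
A property is \emph{dense above $z$} if every extension of $z$ has a further extension with the property; extensions need not be proper. Say that $z$ \emph{decides} the property if it is dense above $z$, or if no extension of $z$ has it. Every continuation has an extension which decides a given property, and further extensions still decide it. We may thus fix $z$ which decides all of the finitely many properties above. Each of them which holds for $z$ is then dense above $z$.

For every $s$ pick $\alpha_s\in A(sz)|_s$. The lists $\{\alpha_s\}$ and $B(sz)|_s$ do not form a $(1,k)$-assignment. So there is an arrow $s\xrightarrow{\pi}s'$ between words of length $m_1$ such that, with $\alpha:=\alpha_s$ and $\alpha':=\pi(\alpha)$,
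\[
  \alpha\in A(sz)|_s\quad\text{and}\quad\alpha'\notin B(s'z)|_{s'}\;.
\]
Both of these properties are dense above $z$.

Let $n$ be the length of $sz$. By the induction hypothesis, some product $\Delta=\Gamma_{n+1}\times\cdots\times\Gamma_{m}$ has no $(r-1,k)$-assignment. Let $p_1,\ldots,p_\ell$ be its symbols. Write $\bar y$ for the sequence of anchors which has the same length as $y$. By density we can successively choose $y_1,\ldots,y_\ell$, and then $y^p$ for every symbol $p$ of $\Delta$, such that the words
\[
  v_i:=s'z\,p_i\,\bar y_1\cdots\bar y_{i-1}\,y_i
  \qquad\text{and}\qquad
  w_p:=sz\,p\,y_1\cdots y_\ell\,y^p
\]
satisfy $\alpha'\notin B(v_i)|_{s'}$ and $\alpha\in A(w_p)|_s$.

Let $B'(p_i)$ be the projection of $B(v_i)$ to the coordinates of $\Delta$. Let $A'(p)$ be the corresponding projection of those elements of $A(w_p)$ which do not extend $\alpha$. Then $|A'(p)|\leq r-1$ and $|B'(p_i)|\leq k$.

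Any arrow $p\to p_i$ of $\Delta$ extends to an arrow $w_p\to v_i$: use $\pi$ on $s$, identities on $z$ and $y_i$, and the arrows to the anchors on $y_1,\ldots,y_{i-1}$. This arrow sends some element of $A(w_p)$ into $B(v_i)$. That element does not extend $\alpha$, since otherwise its image would extend $\alpha'$. Hence $(A',B')$ is an $(r-1,k)$-assignment for $\Delta$, a contradiction.
\end{proof}

We will also meet lists for one factor which depend on arrows in the other factors. For a tuple $e=(e_1,\ldots,e_N)$, let $e_{-i}$ be the tuple obtained by omitting $e_i$.

\begin{lem}\label{lem:cube}
Let $d\geq1$, and let $\Delta_1,\ldots,\Delta_N$ be systems with sets of arrows $\mathcal E_1,\ldots,\mathcal E_N$. Suppose that $\Delta_i$ has no $(d_i,d_i)$-assignment, where $d_i=d\cdot|\mathcal E_1|\cdots|\mathcal E_{i-1}|$. For every $i$, every symbol $q$ of $\Delta_i$ and every $e_{-i}\in\prod_{j\neq i}\mathcal E_j$, let $A_i(q,e_{-i})$ and $B_i(q,e_{-i})$ be subsets of $X_q$ of size at most $d$. Then there are arrows $e_i=(u_i\xrightarrow{\pi_i}v_i)\in\mathcal E_i$ such that
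\[
  \pi_i(A_i(u_i,e_{-i}))\cap B_i(v_i,e_{-i})=\emptyset\quad\text{for all }i\in[N]\;.
\]
\end{lem}
\begin{proof}
We choose $e_N,\ldots,e_1$ in this order. Given $e_{i+1},\ldots,e_N$, let $A(q)$ and $B(q)$ be the unions of the sets $A_i(q,e_{-i})$ and $B_i(q,e_{-i})$ over all possible $e_1,\ldots,e_{i-1}$. These lists have size at most $d_i$, so they fail on some arrow of $\Delta_i$, which we take as $e_i$.
\end{proof}

\section{Almost monochromatic circles}\label{sec:circles}

\begin{definition}
Let $P$ be a finite partially ordered set. A \emph{$P$-colouring} of a system is a family of maps $\kappa_q\colon\T^{X_q}\to P$, one for each symbol $q$, such that
\[
  \kappa_{q'}(y)\leq\kappa_q(y\circ\pi)
\]
for all arrows $q\xrightarrow{\pi}q'$ and all $y\in\T^{X_{q'}}$. It has an \emph{$\eps$-circle} if there are $q$, $x\in\T^{X_q}$ and $p\in P$ such that for every $\theta\in\T$ some point of $\kappa_q^{-1}(p)$ is within distance $\eps$ of $x+\theta$.
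\end{definition}

No measurability is assumed. We show that a colouring without an $\eps$-circle produces lists of the kind excluded by Lemma~\ref{lem:cube}.

\begin{prop}\label{prop:decode}
For every $P$ and every $0<\eps\leq1$ there are $N,d\geq1$ with the following property. Suppose that a product of systems $\Delta_1\times\cdots\times\Delta_N$ has a $P$-colouring without an $\eps$-circle. Then there are sets $A_i(q,e_{-i}),B_i(q,e_{-i})\subseteq X_q$ of size at most $d$, indexed as in Lemma~\ref{lem:cube}, such that for every choice of arrows $e_i=(u_i\xrightarrow{\pi_i}v_i)$ of $\Delta_i$ there is $i\in[N]$ with
\[
  \pi_i(A_i(u_i,e_{-i}))\cap B_i(v_i,e_{-i})\neq\emptyset\;.
\]
\end{prop}
\begin{proof}
\emph{Step 1: the choice of $N$.} Set $\eta:=1/(4|P|)$ and $\sigma:=(\eta^3\eps/32)^{1/2}$. We claim that there are $\tau>0$ and $N\geq1$ such that, for every finite set $\Omega$ and every $(1/\eps)$-Lipschitz $g\colon\T^\Omega\to[0,1]^P$ with $\Var g\geq\sigma^2$,
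\begin{equation}\label{eq:influences}
  1\leq|\{\omega\in\Omega \;|\; I_\omega(g)\geq\tau\}|\leq N\;.
\end{equation}
By Theorem~\ref{thm:austin}, we have $\|g-E_Jg\|_2\leq\sigma/2$ for some $J$ of size at most $d_0=d_0(P,\eps)$. Then
\[
  \tfrac34\sigma^2\leq\Var E_Jg\leq\sum_{\omega\in J}I_\omega(g)^2\;,
\]
which gives the lower bound for $\tau:=\sigma/(2\sqrt{d_0})$. Let $N$ be the bound of Theorem~\ref{thm:austin} for the error $\tau/2$. Coordinates outside the corresponding set $J$ have influence at most $\tau/2$, which gives the upper bound.

\medskip
\emph{Step 2: Lipschitz functions from the colouring.} Fix arrows $e_1,\ldots,e_N$. For $S\subseteq[N]$, consider the symbol of the product whose $i$-th entry is $u_i$ for $i\in S$ and $v_i$ for $i\notin S$. Let $X_S$ be its label set and $\kappa_S$ its colouring, and put $\Omega:=X_\emptyset$. For $S\subseteq S'$, the maps $\pi_i$ with $i\in S'\setminus S$ induce a map $X_{S'}\to X_S$. Composing with it \emph{lifts} points of $\T^{X_S}$ to $\T^{X_{S'}}$. Lifting commutes with addition, does not increase distances, and does not decrease colours. We suppress it in the notation.

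For $t\in[0,3]^N$ and $0<\rho<1$ set
\[
  S(t):=\{i \;|\; t_i>1\}\;,\qquad S(t,\rho):=\{i \;|\; t_i>1-\rho\}\;.
\]
Given $x\in\T^{X_{S(t)}}$ and $p\in P$, call $\rho$ \emph{admissible} if there is $y\in\T^{X_{S(t,\rho)}}$ with $\kappa_{S(t,\rho)}(y)\geq p$ and $\dist(y,x)\leq\rho\eps$, the distance being taken in $\T^{X_{S(t,\rho)}}$. Let $h_{t,p}(x)$ be the infimum of the admissible $\rho$, or $1$ if there are none, and let $h_t:=(h_{t,p})_{p\in P}$.

Suppose that $\dist(t,t')\leq\delta$, and that $x\in\T^{X_{S(t)}}$ and $x'\in\T^{X_{S(t')}}$ are within distance $\delta\eps$ in $\T^{X_{S(t)\cup S(t')}}$. If $\rho+\delta<1$, then $S(t,\rho)\subseteq S(t',\rho+\delta)$. So if $\rho$ is admissible for $t,x,p$, then lifting the witness shows that $\rho+\delta$ is admissible for $t',x',p$. By symmetry,
\begin{equation}\label{eq:lip}
  |h_{t,p}(x)-h_{t',p}(x')|\leq\delta\;.
\end{equation}
In particular, $h_t$ is $(1/\eps)$-Lipschitz. The same argument shows that the admissible $\rho$ form an upward closed subset of $(0,1)$.

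\medskip
\emph{Step 3: variation along circles.} We claim that for all $t$ and $x$ there are $p$ and $\theta$ with $|h_{t,p}(x+\theta)-h_{t,p}(x)|\geq\eta$. Suppose otherwise. Since $2\eta|P|<1$, there is $\rho\in(0,1)$ at distance at least $\eta$ from all the numbers $h_{t,p}(x)$. For every $\theta$, this $\rho$ is admissible for $x+\theta$ and $p$ if and only if $h_{t,p}(x)<\rho$. So the down-set of $P$ generated by the values of $\kappa_{S(t,\rho)}$ on the closed ball of radius $\rho\eps$ around $x+\theta$ does not depend on $\theta$. A maximal element of this down-set is attained as a colour on each of these balls. This gives an $\eps$-circle, contrary to our assumption.

Now let $c\in\mathbb R^P$. By the claim, some $h_{t,p}$ differs from $c_p$ by at least $\eta/2$ at some point $x+\theta$. It then differs from $c_p$ by at least $\eta/4$ on an arc of length $\eta\eps/2$. Therefore
\begin{equation}\label{eq:var}
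  \int_\T|h_t(x+\theta)-c|^2\,d\theta\geq\sigma^2\;.
\end{equation}

\medskip
\emph{Step 4: random base points.} For $S\subseteq[N]$ and $t\in[0,3]^N$ set
\[
  \mu_S(t):=\prod_{i\in S}\min(1,\max(0,t_i-1))\cdot\prod_{i\notin S}\min(1,3-t_i)\;.
\]
The function $\mu_S$ is $N$-Lipschitz with values in $[0,1]$. If $\mu_S(t)\neq0$, then $\{i \;|\; t_i=3\}\subseteq S\subseteq S(t)$. Moreover, $\mu_S(t)=1$ for $S=\{i \;|\; t_i\geq2\}$.

For $z=(z_S)_{S\subseteq[N]}$ with $z_S\in[0,1]^{X_S}$, define
\[
  x(t,z):=\sum_{S\colon\mu_S(t)\neq0}\mu_S(t)\,z_S \bmod 1\;\in\;\T^{X_{S(t)}}\;.
\]
We use $h_t$ in two ways, setting
\[
  H_t(z):=h_t(x(t,z))\qquad\text{and}\qquad g_{t,z}(y):=h_t(x(t,z)+y)\quad\text{for }y\in\T^\Omega\;.
\]
The function $g_{t,z}$ is $(1/\eps)$-Lipschitz. Averaging \eqref{eq:var} over the points $x(t,z)+y$ shows that its variance is at least $\sigma^2$. So it satisfies \eqref{eq:influences}, for all $t$ and $z$.

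By \eqref{eq:lip} we have $\|g_{t,z}-g_{t',z}\|_2\leq C\dist(t,t')$, where $C=|P|^{1/2}2^NN/\eps$. Choose an integer $n\geq6C/\tau$, and let $\Lambda:=\{0,3/n,6/n,\ldots,3\}^N$. Rounding $t$ to a nearest point of $\Lambda$ preserves the coordinates equal to $0$ or $3$, and it changes each influence of $g_{t,z}$ by at most $\tau/2$.

\medskip
\emph{Step 5: the lists.} Let $t\in\Lambda$. We regard $H_t$ as a $(2^N/\eps)$-Lipschitz function of the variables $z_S(a)$ with $\mu_S(t)\neq0$ and $a\in X_S$. By Theorem~\ref{thm:austin} there is a set $J_t$ of at most $d'=d'(P,\eps)$ such pairs $(S,a)$ with
\[
  \|H_t-E_{J_t}H_t\|_2^2\leq\frac{\tau^2}{8|\Lambda|}\;.
\]
We fix one such set for each function, so that $J_t$ is determined by $H_t$.

If $t_i=3$, then every set $S$ which occurs in the definition of $H_t$ contains $i$. In this case $H_t$ is determined by $t$, $u_i$ and $e_{-i}$. If $t_i=0$, then none of these sets contains $i$, and $H_t$ is determined by $t$, $v_i$ and $e_{-i}$. Hence the sets
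\begin{align*}
  A_i(u_i,e_{-i})&:=\{a_i \;|\; (S,a)\in J_t \text{ for some } t\in\Lambda \text{ with } t_i=3\}\;,\\
  B_i(v_i,e_{-i})&:=\{a_i \;|\; (S,a)\in J_t \text{ for some } t\in\Lambda \text{ with } t_i=0\}
\end{align*}
depend only on the indicated data. They have at most $d:=d'|\Lambda|$ elements.

\medskip
\emph{Step 6: the lists contain the influential coordinates.} For $t\in\Lambda$, let $L_t\subseteq\Omega$ consist of the images of the labels $a$ with $(S,a)\in J_t$ under the maps $X_S\to\Omega$. We claim that there is $z$ such that for all $t\in\Lambda$ and $\omega\in\Omega$,
\begin{equation}\label{eq:local}
  I_\omega(g_{t,z})\geq\tau/2\quad\text{implies}\quad\omega\in L_t\;.
\end{equation}
Fix $t\in\Lambda$, and fix $S$ with $\mu_S(t)=1$. For $y\in\T^\Omega$, let $z\oplus y$ be obtained from $z$ by replacing $z_S$ with the fractional part of $z_S+y$. The map $z\mapsto z\oplus y$ preserves the measure, and $g_{t,z}(y)=H_t(z\oplus y)$. The function $y\mapsto(E_{J_t}H_t)(z\oplus y)$ depends only on the coordinates in $L_t$. Therefore, for all $\omega\notin L_t$,
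\[
  I_\omega(g_{t,z})^2\leq\int|H_t(z\oplus y)-(E_{J_t}H_t)(z\oplus y)|^2\,dy\;.
\]
The right-hand side does not depend on $\omega$, and its mean over $z$ is at most $\tau^2/(8|\Lambda|)$. By Markov's inequality, \eqref{eq:local} fails for this $t$ on a set of $z$ of measure at most $1/(2|\Lambda|)$. The claim follows.

\medskip
\emph{Step 7: the covering argument.} Fix $z$ as in Step~6. For $\omega\in\Omega$, the set
\[
  C_\omega:=\{t\in[0,3]^N \;|\; I_\omega(g_{t,z})\geq\tau\}
\]
is closed. By \eqref{eq:influences}, these sets cover the cube, and no point lies in more than $N$ of them. By Theorem~\ref{thm:lebesgue} there are $\omega$, $i$ and $t,t'\in C_\omega$ with $t_i=3$ and $t'_i=0$. After rounding $t$ and $t'$ to $\Lambda$, we obtain from \eqref{eq:local} that $\omega\in L_t\cap L_{t'}$. Hence $\omega_i\in\pi_i(A_i(u_i,e_{-i}))\cap B_i(v_i,e_{-i})$.
\end{proof}

\begin{thm}\label{thm:circle}
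Let $\Gamma_1,\Gamma_2,\ldots$ be non-trivial systems with anchors, let $P$ be a finite partially ordered set, and let $0<\eps\leq1$. Then there is $m$ such that every $P$-colouring of $\Gamma_1\times\cdots\times\Gamma_m$ has an $\eps$-circle.
\end{thm}
\begin{proof}
Take $N$ and $d$ from Proposition~\ref{prop:decode}. By Proposition~\ref{prop:lists} we can successively cut off consecutive blocks of the sequence whose products $\Delta_1,\ldots,\Delta_N$ satisfy the hypothesis of Lemma~\ref{lem:cube}. A $P$-colouring of $\Delta_1\times\cdots\times\Delta_N$ without an $\eps$-circle would yield lists which contradict that lemma.
\end{proof}

\section{A loop lemma for arbitrary digraphs}\label{sec:digraphs}

A smooth digraph of algebraic length~1 need not have closed walks of coprime lengths through a common vertex. We first repair this by passing to an exponential digraph.

\begin{lem}\label{lem:exp}
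Let $\rD$ be a finite smooth digraph of algebraic length~1, and let $c\geq1$. There are a finite digraph $\rY$ without a homomorphism to $\rK_c$, and some $\ell\geq2$, such that a vertex of $\rD^{\rY}$ lies on closed walks of lengths $\ell$ and $\ell+1$.
\end{lem}
\begin{proof}
Let $z_0,\ldots,z_n=z_0$ be a closed oriented walk of algebraic length~1, and let $h_i$ be the algebraic length of its part from $z_0$ to $z_i$. Choose maps $\suc,\pre\colon D\to D$ with $\pre(v)\to v\to\suc(v)$ for all $v$. Let $K\geq n+|D|$ be a multiple of $|D|!$, and set $M:=2K$. Write $b\Rightarrow a$ if there are walks of length $M$ from $b$ to $b$, from $b$ to $a$, and from $a$ to $a$.

The vertices
\[
  a_i:=\suc^{K-h_i}(z_i)\qquad\text{and}\qquad b_i:=\pre^{K+h_i}(z_i)
\]
lie on cycles of length at most $|D|$, hence on closed walks of length $M$. So $b_i\Rightarrow a_i$. Moreover, $b_i\Rightarrow a_{i+1}$ if the step from $z_i$ to $z_{i+1}$ is a forward step, and $b_{i+1}\Rightarrow a_i$ otherwise. Thus $a_0$ is connected to $a_n$ by the relation $\Rightarrow$ and its converse. Note also that $a_n=\suc^{K-1}(z_0)\to a_0$.

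The vertices of $\rY$ are the strictly increasing tuples $y=(y_{-M},\ldots,y_M)$ in $\{0,\ldots,R-1\}$, and $y\to y'$ if $y'_j=y_{j+1}$ for $-M\leq j<M$. By Ramsey's theorem we can choose $R$ so large that $\rY$ has no homomorphism to $\rK_c$. Let $\bar v\in D^Y$ be the constant map with value $v$. The map $v\mapsto\bar v$ is a homomorphism, so $b\Rightarrow a$ yields a walk of length $M$ from $\bar b$ to $\bar a$.

We claim that $b\Rightarrow a$ also yields a walk of length $RM$ from $\bar a$ to $\bar b$. Fix walks $W_{b,b}$, $W_{b,a}$ and $W_{a,a}$ of length $M$ with the indicated endpoints. Let $\gamma_k(\nu):=a$ if $\nu\geq k$, and $\gamma_k(\nu):=b$ otherwise. For $0\leq k<R$ and $0\leq i<M$ define
\[
  \varphi_{kM+i}(y):=W_{\gamma_k(y_{-i}),\,\gamma_{k+1}(y_{M-i})}(i)\;,
\]
and let $\varphi_{RM}:=\bar b$. This is well defined, because $y_{-i}\geq k$ implies $y_{M-i}\geq k+1$. We have $\varphi_{kM}(y)=\gamma_k(y_0)$ for all $0\leq k\leq R$, and in particular $\varphi_0=\bar a$.

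Let $y\to y'$. If $i+1<M$, then $\varphi_{kM+i}(y)$ and $\varphi_{kM+i+1}(y')$ are consecutive vertices of the same walk. If $i+1=M$, then $\varphi_{kM+i}(y)$ is the penultimate vertex of a walk which ends in $\gamma_{k+1}(y_1)=\varphi_{(k+1)M}(y')$. This proves the claim.

Hence there is a walk from $\bar a_0$ to $\bar a_n$ whose length $\ell$ is a positive multiple of $M$. The edge $\bar a_n\to\bar a_0$ completes it to a closed walk of length $\ell+1$, and $\bar a_0$ also lies on a closed walk of length $\ell$.
\end{proof}

\begin{lem}\label{lem:tocircle}
Let $\rD$ be a finite smooth digraph of algebraic length~1, and let $c\geq1$. There are a finite partially ordered set $P$ and $0<\eps\leq1$ with the following property. If a system admits homomorphisms $f_q\colon\rD^{X_q}\to\rK_c$ with $f_{q'}=f_q^\pi$ for all arrows $q\xrightarrow{\pi}q'$, then it has a $P$-colouring without an $\eps$-circle.
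\end{lem}
\begin{proof}
Take $\rY$ and $\ell$ from Lemma~\ref{lem:exp}, and fix closed walks of lengths $\ell$ and $\ell+1$ which start in the same vertex of $\rD^{\rY}$. The finite digraph $\rH:=\rK_c^{\rY}$ has no loop. Applying $f_q$ pointwise on $Y$ gives homomorphisms $\hat f_q\colon(\rD^{\rY})^{X_q}\to\rH$, and these still satisfy $\hat f_{q'}=\hat f_q^{\,\pi}$.

Let $\rC$ be the digraph on $\T$ in which $x\to x'$ if $x'-x$ lies in the open interval $(\frac1{\ell+1},\frac1\ell)$. Represent the points of a walk in $\rC$ by numbers in $[0,1)$, and call an index $j$ a \emph{return} if $x_j<x_{j-1}$. Among any $\ell+1$ consecutive steps there is a return. At a return we have $x_j<1/\ell$, so none of the next $\ell-1$ steps is a return. Consecutive returns are therefore $\ell$ or $\ell+1$ steps apart.

For a walk $(x_{-\ell-1},\ldots,x_{\ell+1})$, let $j\leq0<j'$ be the consecutive returns around $0$. Let $\Phi$ send this walk to the vertex at position $-j$ on our closed walk of length $j'-j$. With $k:=2\ell+2$, and after renumbering, we then have
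\[
  \Phi(x_0,\ldots,x_k)\to\Phi(x_1,\ldots,x_{k+1})
\]
in $\rD^{\rY}$ for every walk $(x_0,\ldots,x_{k+1})$ in $\rC$.

For $j=k,\ldots,0$ we now define a finite partially ordered set $P_j$, and maps $\kappa^j_q$ from the walks of length $j$ in $\rC^{X_q}$ to $P_j$, such that
\begin{enumerate}[label=(\alph*)]
  \item $\kappa^j_q(x_0,\ldots,x_j)\not\leq\kappa^j_q(x_1,\ldots,x_{j+1})$ for all walks $(x_0,\ldots,x_{j+1})$;
  \item $\kappa^j_{q'}(y_0,\ldots,y_j)\leq\kappa^j_q(y_0\circ\pi,\ldots,y_j\circ\pi)$ for all arrows $q\xrightarrow{\pi}q'$ and all walks $(y_0,\ldots,y_j)$.
\end{enumerate}
Let $P_k$ be the set $H$, ordered by equality, and let $\kappa^k_q$ apply first $\Phi$ in every coordinate and then $\hat f_q$. Then (a) holds since $\rH$ has no loop, and (b) holds with equality.

Given $P_j$, let $P_{j-1}$ be the set of its down-sets, ordered by inclusion. Let $\kappa^{j-1}_q(x_0,\ldots,x_{j-1})$ be the down-set generated by all $\kappa^j_q(x_0,\ldots,x_{j-1},x)$ with $x_{j-1}\to x$. For a walk $(x_0,\ldots,x_j)$, the element $\kappa^j_q(x_0,\ldots,x_j)$ lies in $\kappa^{j-1}_q(x_0,\ldots,x_{j-1})$, and by (a) it does not lie in $\kappa^{j-1}_q(x_1,\ldots,x_j)$. So (a) is inherited. So is (b), because composing with $\pi$ maps walks to walks.

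By (b), the maps $\kappa^0_q$ form a $P$-colouring for $P:=P_0$. Let $\theta$ be the midpoint of $(\frac1{\ell+1},\frac1\ell)$, and let $\eps$ be a fifth of the length of this interval. If $y$ is within $\eps$ of $x$ and $y'$ is within $\eps$ of $x+\theta$, then $y\to y'$. By (a), $y$ and $y'$ have different colours, so there is no $\eps$-circle.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\rG$ be a digraph of finite chromatic number which contains a finite smooth digraph of algebraic length~1. Then $\Pol(\rF,\rG)$ has a selection for some finite subdigraph $\rF$ of $\rG$. In particular, $\rG$ pp-constructs $\rK_3$.
\end{thm}
\begin{proof}
Let $\chi\colon\rG\to\rK_c$ be a homomorphism, and let $\rD\subseteq\rG$ be finite, smooth and of algebraic length~1. Suppose that no $\Pol(\rF,\rG)$ has a selection. We construct finite subdigraphs $\rF_j$ and systems $\Gamma_j$, starting from $\rF_1:=\rD$.

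Given $\rF_j$, there is a finite $Q\subseteq\Pol(\rF_j,\rG)$ without a selection. Partition $Q$ according to the unary minor $f(x,\ldots,x)$ of its members. An operation and its minors have the same unary minor, so one of the classes has no selection. The symbols of $\Gamma_j$ are the members of this class, together with their common unary minor. The labels of an operation are its coordinates, and there is an arrow $f\xrightarrow{\pi}f'$ whenever $f'=f^\pi$. Then $\Gamma_j$ is a non-trivial system, and the unary minor is an anchor. Let $\rF_{j+1}$ be the subdigraph of $\rG$ induced on the union of the images of these operations.

For every symbol $w$ of $\Gamma_1\times\cdots\times\Gamma_m$ we define a homomorphism $t_w\colon\rD^{X_w}\to\rF_{m+1}$ by composition. For $m=1$, let $t_w$ be the operation $w$ itself. For a symbol $q$ of $\Gamma_{m+1}$ and $x\in D^{X_w\times X_q}$, set
\[
  t_{wq}(x):=q\Big(\big(t_w(x(\,\cdot\,,b))\big)_{b\in X_q}\Big)\;.
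\]
By induction on $m$, we have $t_{w'}=t_w^\pi$ for all arrows $w\xrightarrow{\pi}w'$ of the product.

Take $P$ and $\eps$ from Lemma~\ref{lem:tocircle}, and apply that lemma to the homomorphisms $\chi\circ t_w$. It shows that for every $m$, the product $\Gamma_1\times\cdots\times\Gamma_m$ has a $P$-colouring without an $\eps$-circle. This contradicts Theorem~\ref{thm:circle}. The last statement follows from Lemma~\ref{lem:pp}.
\end{proof}

\begin{cor}\label{cor:HN}
Let $\rG$ be a graph of finite chromatic number. Either $\rG$ is bipartite, and its CSP is in P; or $\rG$ pp-constructs $\rK_3$, and its CSP is NP-hard.
\end{cor}
\begin{proof}
A bipartite graph is homomorphically equivalent to $\rK_1$ or $\rK_2$. Any other graph contains an odd cycle, which is smooth and has algebraic length~1.
\end{proof}

\section{Loop conditions of finite width}

Following \cite{GJP}, a \emph{loop condition of width $m\geq2$} is a set $L$ of identities
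\[
  f(x_{1,1},\ldots,x_{1,n})\approx\cdots\approx f(x_{m,1},\ldots,x_{m,n})
\]
over a finite set $V$ of variables. Its relation $R_L\subseteq V^m$ consists of the $n$ columns $(x_{1,j},\ldots,x_{m,j})$. The condition is non-trivial if and only if no column is constant.

\begin{definition}
An algebra $\aA$ satisfies $L$ \emph{modulo finite colourings} if for every finite set $I$, every colouring of $A^I$ with finitely many colours, and all values of the variables in $A^I$, there is a term operation $f$ of $\aA$ such that the $m$ elements $f(x_{i,1},\ldots,x_{i,n})$ have the same colour.
\end{definition}

The \emph{window digraph} of a relation $R\subseteq V^m$ has the vertex set $V^{m-1}$, and an edge $(v_1,\ldots,v_{m-1})\to(v_2,\ldots,v_m)$ for each $(v_1,\ldots,v_m)\in R$. We call $L$ \emph{aperiodic} if the window digraph of $R_L$ contains a smooth digraph of algebraic length~1.

For $m=2$ the window digraph is $R_L$ itself. So both \eqref{eq:siggers} and the conditions given by odd cycles are aperiodic. Let $L^m_k$ be the condition whose relation consists of all non-constant tuples in $[k]^m$; then $L^3_2$ consists of Ol\v{s}\'ak's identities. Every $L^m_k$ with $m,k\geq2$ other than $L^2_2$ is aperiodic. For $m=2$ the relation contains a triangle. For $m\geq3$, the windows of all two-sided infinite concatenations of the blocks $12$ and $112$ form a strongly connected digraph with closed walks of lengths $2$ and $3$.

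\begin{thm}\label{thm:algebra}
Let $\aA$ be an algebra, and let $L$ be a non-trivial aperiodic loop condition. The following are equivalent:
\begin{enumerate}[label=\emph{(\alph*)}]
  \item $\aA$ is locally non-trivial;
  \item $\aA$ satisfies $L$ modulo finite colourings.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a), and fix $I$, a colouring of $A^I$, and values of the variables. Let $R\subseteq(A^I)^m$ be the set of all tuples $(f(x_{i,1},\ldots,x_{i,n}))_{i\in[m]}$, where $f$ is a term operation. Then $R$ is invariant under $\aA$ and contains a homomorphic image of $R_L$. Its window digraph $\rG$ is thus invariant under $\aA$ and contains a finite smooth digraph of algebraic length~1.

Suppose that no tuple of $R$ is monochromatic. Colouring each window by the tuple of the colours of its entries then shows that $\rG$ has finite chromatic number. By Theorem~\ref{thm:main}, some $\Pol(\rF,\rG)$ has a selection. Let $F_0\subseteq A$ be the finite set of all elements which occur in the vertices of $\rF$. Any h1 identities which term operations satisfy on $F_0$ are satisfied in $\Pol(\rF,\rG)$, and hence are trivial. This contradicts (a).

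Conversely, suppose that (a) fails on the finite set $F_0$. Then there is a selection $b$ on the restrictions of the term operations to $F_0$. Let $I:=F_0^V$, and let the value of each variable be the corresponding projection in $A^I$. Colour each element of $A^I$ which is the restriction of a term operation by its selected coordinate in $V$, and colour the remaining elements arbitrarily. For every term operation $f$, the colours of the elements $f(x_{i,1},\ldots,x_{i,n})$ then form the column of $L$ with index $b(f)$. As this column is not constant, (b) fails.
\end{proof}

Modulo finite colourings, the conditions $L^m_k$ other than $L^2_2$ are therefore all equivalent. This contrasts with their exact satisfaction, where they become strictly weaker with growing width \cite[Section~3]{GJP}.

Colouring by orbits leads back to pseudo-loops. The group need not have any connection with the algebra.

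\begin{cor}\label{cor:pseudo}
Let $\aA$ be a locally non-trivial algebra, let $L$ be a non-trivial aperiodic loop condition, and let $\mathcal G$ be any oligomorphic permutation group on $A$. Then every invariant relation on a finite power of $A$ which contains a homomorphic image of $R_L$ has a tuple whose entries lie in one orbit of $\mathcal G$.
\end{cor}
\begin{proof}
The group has finitely many orbits on each finite power, so Theorem~\ref{thm:algebra} applies.
\end{proof}

For a closed oligomorphic core clone, this gives the pseudo-loop condition associated with $L$, by \cite[Proposition~4.2]{GJP}. The derivation starts from local identities and only composes terms, as asked for in \cite[Section~5.1]{GJP}.

Finally, we obtain exact identities from compactness. Call a structure \emph{compact} if its domain carries a compact Hausdorff topology in which all its relations are closed. Every finite structure is compact. The operations below need not be continuous.

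\begin{cor}\label{cor:compact}
Let $\rS$ be a structure with finite signature which does not pp-construct $\rK_3$.
\begin{enumerate}[label=\emph{(\alph*)}]
  \item If $\rS$ receives a homomorphism from a finite structure $\rF$ and has one to a compact structure $\rB$, then some homomorphism $\rF^4\to\rB$ satisfies \eqref{eq:siggers}.
  \item If $\rS$ is compact, then some homomorphism $\rS^4\to\rS$ satisfies \eqref{eq:siggers}.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\Sig(\rF,\rS)$ be the digraph on $S^{F^3}$ with an edge from $s(a,r,e,a)$ to $s(r,a,r,e)$ for every homomorphism $s\colon\rF^4\to\rS$. It is a pp-power of $\rS$. The projections show that it contains a homomorphic image of the digraph of \eqref{eq:siggers}. By Theorem~\ref{thm:main}, it does not have finite chromatic number. Neither does $\Sig(\rF,\rB)$, to which it maps homomorphically.

The edge relation of $\Sig(\rF,\rB)$ is a continuous image of a compact set, hence closed. If it had no loop, then every vertex would have an open neighbourhood containing no edge, and a finite subcover would give a proper colouring. So there is a loop, which proves (a).

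For (b), apply (a) with $\rB=\rS$ to the finite substructures $\rF$ of $\rS$. The maps $S^4\to S$ whose restriction to $F^4$ is as in (a) form a non-empty closed subset of $S^{S^4}$. These sets have the finite intersection property, so they have a common element.
\end{proof}

Pp-constructions preserve h1 identities \cite{wonderland}, and $\rK_3$ has no Siggers polymorphism. Hence the converse of (b) holds too: a compact structure with finite signature either pp-constructs $\rK_3$ or has a Siggers polymorphism, but not both.

\section{Discussion}

\subsection{Conditions of width two}
For width~2, aperiodicity is necessary in Theorem~\ref{thm:algebra}, already for finite algebras.

\begin{prop}\label{prop:sharp}
Let $\rD$ be a finite digraph which contains no smooth digraph of algebraic length~1. Then $\rD$ has a homomorphism to a finite loopless digraph with a polymorphism $w$ satisfying $w(x,x,y)\approx w(x,y,x)\approx w(y,x,x)$.
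\end{prop}
\begin{proof}
Let $U^-$ be the set of vertices in which no arbitrarily long walks end. Let $U^+$ be the set of the other vertices in which no arbitrarily long walks start. No edge enters $U^-$, no edge leaves $U^+$, and both sets are acyclic. The remaining vertices induce a smooth digraph. Each of its components maps, by algebraic length modulo some $n\geq2$, to a directed cycle of length $n$.

So $\rD$ maps to the digraph which consists of a transitive tournament on $U^-$, a disjoint union of such cycles, and a transitive tournament on $U^+$, with all edges from each of these three parts to the later ones. Let $w$ return its least argument in $U^-$ if there is one, and otherwise its greatest argument in $U^+$ if there is one. On the cycles, let $w$ return the repeated argument, or the first argument if all three are distinct. This operation preserves the edges and satisfies the identities.
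\end{proof}

The resulting finite algebra is non-trivial, but for an injective colouring it fails the loop condition of $\rD$. Thus a non-trivial loop condition of width~2 characterises local non-triviality, modulo finite colourings, if and only if it is aperiodic.

\subsection{Conditions of higher width}
We do not know which conditions of width at least~3 hold modulo finite colourings in all locally non-trivial algebras. Some do not. For instance, $w(x,x,y)\approx w(x,y,x)\approx w(y,x,x)$ fails in $(\mathbb Z_3;x-y+z)$. It would be interesting to know whether, for connected symmetric relations, affine algebras are the only obstruction. The relation formed by the lines of the Fano plane, in all orders, is a concrete case which our method leaves open.

\subsection{The size of the pp-construction}
The proof of Theorem~\ref{thm:main} gives no bound on the size of $\rF$, and hence none on the dimension of the pp-power in Lemma~\ref{lem:pp}. We leave open whether this dimension can be bounded in terms of $\rD$ and the chromatic number of $\rG$ alone.

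\end{document}
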